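\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Li}{\mathrm{Li}}

\numberwithin{equation}{section}

\title[The $p$-adic Stark conjecture at $s=1$ for abelian fields]
{A short proof of the $p$-adic Stark conjecture at $s=1$ \\
for absolutely abelian characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

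\begin{abstract}
Consider a Galois extension $E/F$ of totally real number fields and a prime $p$.
Johnston and Nickel established the `$p$-adic Stark conjecture at $s=1$' for the
characters of $E/F$ that factor through a field abelian over $\Q$.
We give a simpler proof of their theorem, for all primes and all conductors.
It starts from the interpolation property of the $p$-adic $L$-function and rests
on one congruence between polynomials. It does not assume Leopoldt's formula for
$L_{p}(1,\chi)$ or the $p$-adic class number formula, and it uses no Gauss sums,
$p$-adic measures or independent systems of cyclotomic units.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Galois extension $E/F$ of totally real number fields, with group $G$,
together with a prime $p$. Each character of $G$ has a complex and a $p$-adic
Artin $L$-function, and the second is defined by means of the values of the first
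at negative integers. The `$p$-adic Stark conjecture at $s=1$' predicts that the
ratio of their leading terms at $s=1$ is a determinant comparing the $p$-adic and
the real logarithms of the units of $E$.

The conjecture goes back to Serre \cite{Ser78} and Tate
\cite[Chapitre VI, \S 5]{Tat84}. We work with the form given to it by Johnston
and Nickel \cite{JN20}, following Burns and Venjakob \cite{BV11}; this is
recalled in \S \ref{sec:conjecture}. For Dirichlet characters of conductor prime
to $p$, a version of the conjecture was established by Solomon \cite{Sol02}.
Johnston and Nickel \cite[Theorem 6.2]{JN20} proved it for all absolutely abelian
characters, and went on to apply this to the equivariant Tamagawa number
conjecture.

Their proof is the only one of the full statement that we know. Following Ritter
and Weiss \cite{RW97}, they use Ramachandra's units to embed the augmentation
ideal in the unit group of a real cyclotomic field. They compute both regulators
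of this embedding, remove the imprimitive terms, and compare the results with the
formulae of Dirichlet and Leopoldt for $L(1,\chi)$ and $L_{p}(1,\chi)$. These
formulae, which carry the analytic content of the theorem, are quoted from
\cite[Theorems 4.9 and 5.18]{Was97}. The trivial character is treated by means of
the $p$-adic class number formula.

The purpose of this article is to prove the same theorem
(Theorem \ref{thm:main} below) with none of these ingredients. Two observations
make this possible. First, the series $\sum_{n} n^{m-1}t^{n}$ is a polynomial in
$x=t/(1-t)$ for $m \geq 1$, and $\Z_{p}[[t]]=\Z_{p}[[x]]$. Hence Euler's
congruence for its coefficients is a congruence between polynomials, which can be
evaluated at a root of unity. This is all the $p$-adic analysis that is required.
Second, the coefficients in the finite Fourier expansion of a smoothed Dirichlet
character never have to be calculated. The multiplicativity of the character
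gives a single relation between them, and this relation produces both the Euler
factor at $p$ and a unit in the correct eigenspace. The argument is the same when
$p=2$ or $p$ divides the conductor, and it also gives the residue for the trivial
character. As in \cite{JN20}, classical theorems of Dirichlet and Brumer ensure
that the values obtained are non-zero.

Several of the ideas are borrowed. The limit in Lemma \ref{lem:polylog} is known,
and the passage from it to Leopoldt's formula goes back to Koblitz \cite{Kob79}
and Coleman \cite{Col82}, who use measures and $p$-adic analytic continuation.
The series $\sum_{p \nmid n} t^{n}/n^{k}$ is treated as a $p$-adic limit of
rational functions by Deligne \cite[\S 3.2]{Del89} (see also
\cite[\S 2.1]{Asa18} and \cite{BHYY20}), and it is expanded in powers of
$1/(1-t)=1+x$ by Besser and de Jeu \cite{BdJ08}. Smoothing by auxiliary roots of
unity is used by Cassou-Nogu\`es \cite{CN79}. The comparison of real and $p$-adic
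logarithms on a one-dimensional eigenspace of units appears in work of Gross
\cite{Gro80} and also underlies \cite{JN20}. Our contribution is to reduce these
ideas to a short and direct proof of the theorem.

\subsection*{Notation and conventions}
Throughout, we fix a prime $p$ and an arbitrary field isomorphism
$j:\C \cong \C_{p}$, and \emph{we identify $\C$ with $\C_{p}$ by means of $j$}.
This field therefore carries two absolute values, $|\cdot|$ and $|\cdot|_{p}$.
Number fields are subfields of $\Qbar \subset \C$. Unadorned tensor products are
over $\Z$, and Galois groups act on a tensor product through its second factor
only. Further notation is as follows.

\medskip

\begin{tabular}{ll}
$\log_{p}$ & the $p$-adic logarithm on $\C_{p}^{\times}$, with $\log_{p}p=0$\\
$\ell_{\infty}$ & the linear form $b \otimes \alpha \mapsto b\log|\alpha|$
  on $\C \otimes \Qbar^{\times}$\\
$\ell_{p}$ & the linear form $b \otimes \alpha \mapsto b\log_{p}\alpha$
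  on $\C \otimes \Qbar^{\times}$\\
$S$ & the set of places $\{p,\infty\}$ of $\Q$\\
$\lim_{m}$ & the $p$-adic limit as $m$ runs through $2!,3!,4!,\dots$
\end{tabular}

\medskip
\noindent
Thus $\lim_{m} m=0$ and, by Euler's theorem, $\lim_{m} n^{m}=1$ for every integer
$n$ prime to $p$.

\section{The $p$-adic Stark conjecture at $s=1$}\label{sec:conjecture}

\subsection{The comparison period}
Take $E/F$ and $G$ as in the introduction. Write $E^{0}$ for the kernel of the
trace from $E$ to $\Q$ and put $X_{E}:=\C \otimes_{\Q} E^{0}$. The embeddings
$\sigma:E \to \C$ identify $X_{E}$ with the space of vectors
$(x_{\sigma})_{\sigma}$ whose coordinates have sum zero. We have two
$\C[G]$-linear maps
$\mu_{\infty},\mu_{p}:\C \otimes \mathcal{O}_{E}^{\times} \to X_{E}$, given by
\[
\mu_{\infty}(u)=(\ell_{\infty}(\sigma u))_{\sigma},
\qquad
\mu_{p}(u)=(\ell_{p}(\sigma u))_{\sigma},
\]
and $\mu_{\infty}$ is bijective by Dirichlet's unit theorem.

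\begin{definition}\label{def:period}
If $\rho$ is the character of a $\C[G]$-module $V_{\rho}$, its comparison
period is
\[
\Omega_{j}(\rho):=
\det\left(\mu_{p} \circ \mu_{\infty}^{-1} \mid \Hom_{\C[G]}(V_{\rho},X_{E})\right).
\]
The definition extends multiplicatively to virtual characters whose irreducible
constituents have non-zero periods.
\end{definition}

For linear $\rho$, the space $\Hom_{\C[G]}(V_{\rho},X_{E})$ is the
$\rho$-eigenspace $X_{E}^{\rho}$ of $X_{E}$.

\begin{remark}
Definition \ref{def:period} is \cite[Definition 4.5]{JN20} written in
coordinates. There the two maps are defined on the lattice of vectors
$(\log \sigma\epsilon)_{\sigma}$, where $\epsilon$ is a totally positive unit.
The first is the inclusion. The second sends such a vector to
$(\log_{p}\epsilon)_{w} \in \prod_{w \mid p}E_{w}=\Q_{p} \otimes_{\Q} E$, whose
coordinate at $\sigma$ is $\log_{p}\sigma\epsilon$ because $\log_{p}$ commutes
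with continuous embeddings $E_{w} \to \C_{p}$. As the totally positive units have
finite index in $\mathcal{O}_{E}^{\times}$, extending scalars gives our
$\mu_{\infty}$ and $\mu_{p}$.
\end{remark}

\subsection{Statement of the conjecture}
Choose a finite set $\Sigma$ of places of $F$ that includes those above $p$ and
$\infty$. For a virtual character $\rho$ of $G$, denote by $L_{\Sigma}(s,\rho)$
the Artin $L$-function without its Euler factors at $\Sigma$, and by
$L_{p,\Sigma}(s,\rho)$ the corresponding $p$-adic Artin $L$-function
\cite{CN79, DR80, Gre83}. We need only the following part of the definition of
the latter: it is a $p$-adic meromorphic function on $\Z_{p}$, and
\begin{equation}\label{eq:interpolation}
L_{p,\Sigma}(1-m,\rho)=L_{\Sigma}(1-m,\rho)
\quad \text{for all positive multiples $m$ of $2(p-1)$.}
\end{equation}
An asterisk indicates the leading coefficient of the Laurent expansion in $s-1$.

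\begin{conj}[{\cite[Conjecture 4.9]{JN20}}]\label{conj:stark}
Whichever isomorphism $j$ is used to identify $\C$ with $\C_{p}$, one has
\[
L_{p,\Sigma}^{*}(1,\rho)=\Omega_{j}(\rho) \cdot L_{\Sigma}^{*}(1,\rho).
\]
\end{conj}

\subsection{Two non-vanishing results}
Apart from the unit theorem and the formal properties of Artin $L$-functions, the
following are the only theorems that we quote.

\begin{theorem}[Dirichlet; see {\cite[Corollary 4.4]{Was97}}]\label{thm:dirichlet}
Every non-trivial Dirichlet character $\chi$ satisfies $L(1,\chi) \neq 0$.
\end{theorem}

\begin{theorem}[Brumer \cite{Bru67}; see {\cite[Theorem 5.29]{Was97}}]
\label{thm:brumer}
If the $p$-adic logarithms of finitely many algebraic units are linearly
independent over $\Q$, then they are linearly independent over $\Qbar$.
\end{theorem}

A unit with $p$-adic logarithm zero is a root of unity, so
Theorem \ref{thm:brumer} applies to a system of fundamental units of any number
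field $K$. In other words, $\ell_{p}$ is injective on
$\Qbar \otimes \mathcal{O}_{K}^{\times}$.

\section{Polylogarithms at roots of unity}

\begin{lemma}\label{lem:polylog}
Suppose that $z$ is a root of unity with $|1-z|_{p}=1$. Then
$\Li_{s}(z):=\sum_{n \geq 1}z^{n}n^{-s}$ extends to an entire function of the
complex variable $s$, and
\[
\Li_{1}(z)=-\log(1-z),
\qquad
\lim_{m}\Li_{1-m}(z)=-\log_{p}(1-z)+\frac{1}{p}\log_{p}(1-z^{p}),
\]
where $\log$ is the principal branch of the complex logarithm.
\end{lemma}

\begin{proof}
For $m \geq 0$ put $R_{m}(t):=\sum_{n \geq 1}n^{m-1}t^{n}$, so that
$R_{0}=-\log(1-t)$ and $R_{m+1}=t\,dR_{m}/dt$. The function $x:=R_{1}=t/(1-t)$
satisfies $t\,dx/dt=x+x^{2}$, and hence $R_{m} \in x\Z[x]$ for all $m \geq 1$.
For $\mathrm{Re}(s)>1$, termwise integration gives
\[
\Li_{s}(z)=\frac{1}{\Gamma(s+m)}\int_{0}^{\infty}R_{m+1}(ze^{-y})\,y^{s+m-1}\,dy.
\]
Since $z \neq 1$, we have $R_{m+1}(ze^{-y})=O(e^{-y})$ on $[0,\infty)$, so the
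right-hand side is holomorphic for $\mathrm{Re}(s)>-m$. At $s=1-m$ the integrand
is the derivative of $-R_{m}(ze^{-y})$. Thus $\Li_{1-m}(z)=R_{m}(z)$ for all
$m \geq 0$, and the case $m=0$ is the first formula.

For the second, write $(1-t^{p})/(1-t)^{p}=(1+x)^{p}-x^{p}=1+pg(x)$ with
$g \in x\Z[x]$. Taking formal logarithms and dividing by $p$, we obtain
\[
\sum_{p \nmid n}\frac{t^{n}}{n}=\sum_{i \geq 1}\frac{(-p)^{i-1}}{i}\,g(x)^{i}
\qquad \text{in } \Z_{p}[[t]]=\Z_{p}[[x]].
\]
Fix $k \geq 1$ and take $m$ to be a sufficiently large factorial. Modulo $p^{k}$,
the left-hand side equals $R_{m}$ by Euler's theorem, and the terms on the right
with $i>m$ vanish. Therefore
\[
R_{m} \equiv \sum_{i=1}^{m}\frac{(-p)^{i-1}}{i}\,g(x)^{i} \pmod{p^{k}}.
\]
Both sides are polynomials in $x$, so this is a congruence in $\Z_{p}[x]$, and we
may evaluate it at the $p$-adic unit $x_{0}:=z/(1-z)$. As $k$ is arbitrary, it
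follows that
\[
\lim_{m}R_{m}(z)=\frac{1}{p}\log_{p}(1+pg(x_{0}))
=\frac{1}{p}\log_{p}\frac{1-z^{p}}{(1-z)^{p}}. \qedhere
\]
\end{proof}

\section{Absolutely abelian characters}

\subsection{Dirichlet characters}
We regard a primitive Dirichlet character $\chi$ as a Galois character by setting
$\chi(\sigma_{a})=\chi(a)$, where $\sigma_{a}$ is the automorphism of a
cyclotomic field given by $\zeta \mapsto \zeta^{a}$. Then
$L_{S}(s,\chi)=(1-\chi(p)p^{-s})L(s,\chi)$. Note that
$\lim_{m}(1-\chi(p)p^{m-1})=1$, so $L_{S}$ and $L$ are interchangeable in the
limits below.

\begin{prop}\label{prop:dirichlet}
Suppose that $\chi$ is an even primitive Dirichlet character, and denote by $K$
the real abelian field that it cuts out.
\begin{itemize}
\item[(i)] If $\chi$ is trivial, then $\lim_{m}(-m)L_{S}(1-m,\chi)=1-1/p$.
\item[(ii)] If $\chi$ is non-trivial, then the $\chi$-eigenspace of
$\Qbar \otimes \mathcal{O}_{K}^{\times}$ contains an element $u$ with
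\[
L_{S}(1,\chi)=\ell_{\infty}(u)
\qquad \text{and} \qquad
\lim_{m}L_{S}(1-m,\chi)=\ell_{p}(u).
\]
\end{itemize}
\end{prop}

\begin{proof}
Write $f$ for the conductor of $\chi$. Choose an integer $c>1$ prime to $pf$,
with $\chi(c) \neq 1$ in case (ii), and put
$Z:=\{z \in \C \mid z^{cf}=1,\ z^{f} \neq 1\}$. Each $z \in Z$ satisfies
$|1-z|_{p}=1$, because its order is not a power of $p$. Having period $f$, the
function $\chi$ is a $\Qbar$-linear combination of the functions
$n \mapsto \eta^{n}$ with $\eta^{f}=1$. Hence there are $b_{z} \in \Qbar$ such
that
\[
\phi(n):=\chi(n)\sum_{\xi^{c}=1,\ \xi \neq 1}\xi^{n}=\sum_{z \in Z}b_{z}z^{n}
\qquad \text{for all } n \in \Z.
\]
The sum over $\xi$ is $c-1$ if $c \mid n$ and is $-1$ otherwise, so
\begin{equation}\label{eq:fourier}
(1-\chi(c)c^{1-s})L(s,\chi)=-\sum_{z \in Z}b_{z}\Li_{s}(z).
\end{equation}
Moreover, if the integer $a$ is prime to $c$, then $z \mapsto z^{a}$ maps $Z$ to
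itself and $\phi(an)=\chi(a)\phi(n)$. This says that
\begin{equation}\label{eq:relation}
\sum_{z \in Z}b_{z}h(z^{a})=\chi(a)\sum_{z \in Z}b_{z}h(z)
\end{equation}
for $h(z)=z^{n}$. These functions span all functions $Z \to \C$, so
\eqref{eq:relation} holds for every function $h$ from $Z$ to a complex vector
space.

Now put $u_{0}:=\sum_{z \in Z}b_{z} \otimes (1-z)$. Combining \eqref{eq:fourier},
Lemma \ref{lem:polylog} and the case $a=p$ of \eqref{eq:relation} gives
\begin{equation}\label{eq:p-adic-value}
\lim_{m}\,(1-\chi(c)c^{m})L(1-m,\chi)=(1-\chi(p)/p)\,\ell_{p}(u_{0}).
\end{equation}
If $\chi$ is trivial, then $f=1$, every $b_{z}$ is $1$, and $u_{0}=1 \otimes c$.
Dividing \eqref{eq:p-adic-value} by $\lim_{m}(c^{m}-1)/m=\log_{p}c \neq 0$
proves (i).

Suppose that $\chi$ is non-trivial. By \eqref{eq:fourier} and
Lemma \ref{lem:polylog},
\[
(1-\chi(c))L(1,\chi)=\sum_{z \in Z}b_{z}\log(1-z)=\ell_{\infty}(u_{0}),
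\]
where the last step uses the case $a=-1$ of \eqref{eq:relation} and the identity
$\log(1-z)+\log(1-z^{-1})=2\log|1-z|$. Together with \eqref{eq:p-adic-value},
this shows that both formulae in (ii) hold for
\[
u:=\frac{1-\chi(p)/p}{1-\chi(c)}\,u_{0}.
\]
Finally, \eqref{eq:relation} gives $\sigma_{a}u_{0}=\chi(a)u_{0}$ for all $a$
prime to $cf$. In particular,
\[
(\chi(a)-1)u_{0}=\sum_{z \in Z}b_{z} \otimes \frac{1-z^{a}}{1-z}.
\]
Each quotient here is a unit of $K':=\Q(e^{2\pi i/cf})$, since $z$ and $z^{a}$
are powers of one another. Taking $a$ with $\chi(a) \neq 1$, we see that
$u \in \Qbar \otimes \mathcal{O}_{K'}^{\times}$. Being fixed by $\Gal(K'/K)$, the
element $u$ is $[K':K]^{-1}$ times its norm, and so lies in
$\Qbar \otimes \mathcal{O}_{K}^{\times}$.
\end{proof}

\subsection{The general case}

\begin{theorem}[{\cite[Theorem 6.2]{JN20}}]\label{thm:main}
Consider a Galois extension $E/F$ of totally real number fields with group $G$.
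Suppose that the virtual character $\rho$ of $G$ factors through $G/N$, where $N$
is a normal subgroup whose fixed field is abelian over $\Q$. Then
Conjecture \ref{conj:stark} is true for $\rho$, for every prime $p$ and every
choice of $\Sigma$.
\end{theorem}

\begin{proof}
Write $r$ for the multiplicity of the trivial character in $\rho$. It suffices to
show that
\begin{equation}\label{eq:goal}
\lim_{m}\,(-m)^{r}L_{\Sigma}(1-m,\rho)
=\Omega_{j}(\rho) \cdot L_{\Sigma}^{*}(1,\rho) \neq 0.
\end{equation}
Indeed, by \eqref{eq:interpolation} the meromorphic function
$(s-1)^{r}L_{p,\Sigma}(s,\rho)$ then has a finite non-zero limit along a sequence
tending to $s=1$, and such a limit must be $L_{p,\Sigma}^{*}(1,\rho)$.

Put $M:=E^{N}$ and $A:=\Gal(M/\Q)$. We first prove \eqref{eq:goal} for the
extension $M/\Q$, the set $S$ and a linear character $\chi$ of $A$. The module
$X_{M}$ is the regular representation of $A$ with its trivial summand removed. If
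$\chi$ is trivial, then $\Omega_{j}(\chi)=1$ and $L_{S}^{*}(1,\chi)=1-1/p$, so
\eqref{eq:goal} is Proposition \ref{prop:dirichlet} (i). Otherwise $X_{M}^{\chi}$
is a line, on which $\mu_{p} \circ \mu_{\infty}^{-1}$ is multiplication by
$\Omega_{j}(\chi)$. The element $u$ of Proposition \ref{prop:dirichlet} (ii)
therefore satisfies $\mu_{p}(u)=\Omega_{j}(\chi)\mu_{\infty}(u)$. The coordinate
at the inclusion $M \subset \C$ reads
\[
\ell_{p}(u)=\Omega_{j}(\chi)\,\ell_{\infty}(u),
\]
which is the equality in \eqref{eq:goal}. Furthermore, $u \neq 0$ by
Theorem \ref{thm:dirichlet}, and so $\ell_{p}(u) \neq 0$ by
Theorem \ref{thm:brumer}.

We now return to $\rho$. Since \eqref{eq:goal} is preserved by sums and
differences of characters, we may take $\rho$ to be a linear character of
$G/N=\Gal(M/F) \subset A$. Let $\chi$ run over the extensions of $\rho$ to $A$;
the trivial character occurs $r$ times among them. We have $X_{E}^{N}=X_{M}$, and
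the maps $\mu_{\infty},\mu_{p}$ for $E$ restrict to those for $M$. Hence
$X_{E}^{\rho}=\bigoplus_{\chi}X_{M}^{\chi}$ and
$\Omega_{j}(\rho)=\prod_{\chi}\Omega_{j}(\chi)$. On the other hand,
$\sum_{\chi}\chi$ is the character of $A$ induced by $\rho$, so that
\[
L_{\Sigma}(s,\rho)=\prod_{\chi}L_{S}(s,\chi)
\prod_{v \in \Sigma,\ v \nmid p\infty}\left(1-\rho(v)\Norm(v)^{-s}\right),
\]
where $\rho(v)$ is the value of $\rho$ at the Frobenius of $v$, or is $0$ if
$\rho$ is ramified at $v$. The factors in the second product satisfy
\[
\lim_{m}\left(1-\rho(v)\Norm(v)^{m-1}\right)=1-\rho(v)\Norm(v)^{-1} \neq 0.
\]
Multiplying these equalities and the equalities \eqref{eq:goal} for the
characters $\chi$ gives \eqref{eq:goal} for $\rho$.
\end{proof}

\begin{remark}
Theorems \ref{thm:dirichlet} and \ref{thm:brumer} play no part in the proof of
the identity $L_{p,S}(1,\chi)=\Omega_{j}(\chi)L_{S}(1,\chi)$ for non-trivial
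$\chi$; they only show that the two values are leading terms. An input of the
strength of Brumer's theorem is to be expected here, because
Theorem \ref{thm:main} forces every $\Omega_{j}(\chi)$ to be non-zero and thus
contains Leopoldt's conjecture for all real abelian fields.
\end{remark}

\end{document}
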